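\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\evensidemargin \oddsidemargin

\newtheorem*{rem*}{Remark}
\newtheorem{pred}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\I{\mathbf{1}}

\begin{document}
\renewcommand{\proofname}{\bf Proof}

\title[A short proof of a limit theorem in a Lorentz type model]
{A short proof of the functional limit theorem\\
for a particle in a Lorentz type model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A particle is driven by a constant field among randomly placed obstacles
and loses part of its energy at each collision. In the Markov version of
this model, Vysotsky proved that the position $X(t)$ has a positive drift
and Brownian fluctuations around it. We give a short proof of his theorem,
based on the fact that the velocity, observed in continuous time, satisfies
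the Doeblin condition. The proof also shows that the limit is
nondegenerate.

{\it Key words and phrases:} Lorentz model, inelastic collisions, Doeblin
condition, functional central limit theorem.

{\it 2020 Mathematics Subject Classification:} {\bf 60K37, 60F17}
\end{abstract}

\maketitle

\section{The Lorentz model and the theorem}

\subsection{The motivation}
In the Lorentz model, a particle moves with constant acceleration $a$ among
fixed spherical obstacles scattered at random. A collision multiplies the
normal component of its velocity by $-\alpha$, where $\alpha$ is the
restitution coefficient. The elastic model, $\alpha=1$, goes back to
Lorentz's theory of electrons in metals \cite{Lor}. The inelastic one,
$\alpha<1$, describes for instance a small grain falling through a packing
of large ones \cite{WE}.

For $\alpha<1$ one expects a steady regime in which the collisions dissipate
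the energy supplied by the field. Martin and Piasecki \cite{MP} studied this
regime through the stationary Boltzmann equation. More recently Dolmaire,
Miele, and Nota \cite{DMN} proved existence, uniqueness, and stability of
the steady state for Maxwell molecules, whose collision rate does not depend
on the speed. Our subject is the position of the particle, in the case of
hard obstacles.

\subsection{The model}
We use the Markov model of \cite{V}, in which every collision is with a new
obstacle; its relation to the mechanical model is explained in
\cite[Section 2]{V}. We allow any dimension $d\ge1$. Put
$$p:=\frac{1-\alpha}{2},\qquad q:=\frac{1+\alpha}{2},
\qquad\text{so that}\quad p+q=1,\quad q-p=\alpha .$$
Take independent random variables $\eta_0,\eta_1,\dots$ and
$\sigma_1,\sigma_2,\dots$, where the free paths $\eta_n$ are exponential
with mean $\lambda>0$ and the $\sigma_n$ have the uniform distribution $U$
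on the unit sphere $S^{d-1}$.

The particle starts at time $t_0=0$ with velocity $V(0)=v_0$. The $(n+1)$th
collision takes place at time $t_{n+1}=t_n+\tau_n$, where
\begin{equation}\label{flight}
\int_0^{\tau_n}|V(t_n)+as|\,ds=\eta_n,\qquad
V(t_n+s)=V(t_n)+as\quad\text{for }0\le s<\tau_n .
\end{equation}
At this collision the incoming velocity $V_{n+1}:=V(t_n)+a\tau_n$ is
replaced by
\begin{equation}\label{collision}
V(t_{n+1})=V_{n+1}-q\bigl(V_{n+1}+|V_{n+1}|\sigma_{n+1}\bigr)
=pV_{n+1}-q|V_{n+1}|\sigma_{n+1}.
\end{equation}
The position of the particle is $X(t):=\int_0^tV(s)\,ds$.

\subsection{The problem and the result}
Choose the coordinates so that $a=(0,\dots,0,|a|)^\top$.

\begin{theo}\label{Main}
Let $0<\alpha<1$ and $a\ne0$. There are constants $c_1,c_2,c_3>0$ such that,
whatever the initial velocity $v_0\in\R^d$, the processes
$$Y_t(s):=\frac{X(st)-c_1ast}{\sqrt t},\qquad 0\le s\le1,$$
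converge in distribution in $\mathcal C([0,1],\R^d)$, as $t\to\infty$, to
$$Y:=(c_2W_1,\dots,c_2W_{d-1},c_3W_d)^\top,$$
where $W_1,\dots,W_d$ are independent standard Wiener processes.
\end{theo}

\begin{rem*}
For $d=3$, and with $c_2,c_3\ge0$ in place of $c_2,c_3>0$, this is
Theorem~1 of Vysotsky \cite{V}. The extension to other dimensions is stated
there as a remark.
\end{rem*}

\begin{rem*}
For $d=1$, a collision either leaves $v$ unchanged or replaces it by
$-\alpha v$, with equal probabilities. Ignoring the collisions of the first
kind doubles the mean free path. So the theorem also covers the model on the
line in which every collision sends $v$ to $-\alpha v$.
\end{rem*}

The elastic case has a different scaling and was treated by Ravishankar and
Triolo \cite{RT}. The only proof of the inelastic result that we know is the
one in \cite{V}, which builds on \cite{V0}. It works with the chain
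$(V_n,\sigma_n)$ of collisions, and the difficulty, as pointed out in
\cite{V}, is that this chain fails the Doeblin condition. One therefore
checks irreducibility, aperiodicity, the Feller property, and a
Foster--Lyapunov inequality, applies the theory of $U$-uniform ergodicity
from \cite{MT}, and returns to physical time by a random time change. The
positivity of $c_1$ and the form of the covariance are taken from \cite{V0}.

Our observation is that the difficulty comes from counting collisions rather
than time. A very fast particle needs many collisions to slow down, but it
collides so often that this takes little time. As a result, \emph{the
process $V(t)$ does satisfy the Doeblin condition}. We deduce this from the
energy balance and from trajectories with a single collision. The same
energy balance supplies the only moment bound we need and shows that
$c_1>0$. None of the steps listed above is then required, and no result of
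\cite{V} or \cite{V0} is used. The one substantial theorem we quote is the
functional central limit theorem (FCLT) for martingales.

The individual tools are known. The differential inequality in
Lemma~\ref{energy} is of the kind that gives the upper bound in Haff's
cooling law, see \cite[Remark 3.3]{MM}. Bounding a transition function below
by trajectories with few collisions is a standard device for kinetic
equations, see \cite{CCEY}. The martingale approximation is due to Gordin
\cite{Gor} and also underlies the FCLT of \cite{MT} applied in \cite{V}. The
use of axial symmetry follows \cite{V0,V}.

\section{Starting the proof of Theorem \ref{Main}}

\subsection{The choice of units}
As in \cite{MP}, the field can be scaled out. Let $t_*:=\sqrt{\lambda/|a|}$.
Since \eqref{collision} is homogeneous in the velocity,
$\lambda^{-1}X(t_*t)$ is the position in the same model with mean free path
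$1$ and acceleration $a/|a|$. Hence we may and do assume that
$$\lambda=|a|=1 .$$
To return to the original units, multiply $c_1$ by $t_*$ and $c_2,c_3$ by
$\lambda/\sqrt{t_*}$. Below, $C$ denotes constants that depend only on
$\alpha$ and $d$, and $(\cdot,\cdot)$ is the scalar product.

\subsection{The velocity as a Markov process}
Collisions do not increase $|V|$, because $p+q=1$. Therefore
\begin{equation}\label{growth}
|V(t)|\le|V(s)|+t-s,\qquad 0\le s\le t .
\end{equation}
In particular $\eta_0+\dots+\eta_{n-1}\le t_n(|v_0|+t_n)$, so $t_n\to\infty$
a.s., and $V(t)$ is defined for all $t\ge0$.

Given the motion up to a fixed time, the remaining part of the current free
path is again a standard exponential variable, and the $\eta_n,\sigma_n$ not
yet used are still independent with their original laws. Thus $V$ is a
time-homogeneous Markov process. We write $P^t(v,\cdot)$ for its transition
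function, and $\P_v,\E_v$ or $\P_\pi,\E_\pi$ when it starts from a point $v$
or from a law $\pi$. By \eqref{flight},
\begin{equation}\label{tau}
\P_v\{\tau_0>t\}=\exp\Bigl(-\int_0^t|v+as|\,ds\Bigr).
\end{equation}
The dynamics is axially symmetric: if $O$ is an orthogonal matrix with
$Oa=a$, then the law of $OV$ under $\P_v$ is the law of $V$ under $\P_{Ov}$.

\section{Two basic facts on Markov processes and martingales}

We write $\|\cdot\|$ for the total variation norm, so that two probability
measures are at distance at most $2$.

\begin{theo}[Doeblin]\label{Doeblin}
Let $P^t$ be a Markov transition function. Suppose that
$P^{T_0}(v,\cdot)\ge\varepsilon\mu$ for all $v$, where $T_0>0$,
$0<\varepsilon<1$, and $\mu$ is a probability measure. Then $P^t$ has a
unique invariant probability measure $\pi$. Moreover, $\pi\ge\varepsilon\mu$
and
\begin{equation}\label{mixing}
\sup_v\|P^t(v,\cdot)-\pi\|\le2(1-\varepsilon)^{[t/T_0]},\qquad t\ge0 .
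\end{equation}
\end{theo}

\begin{proof}
We have $P^{T_0}=\varepsilon\mu+(1-\varepsilon)Q$ for a Markov kernel $Q$.
So $P^{T_0}$ contracts the distance between probability measures by the
factor $1-\varepsilon$ and has a unique fixed point $\pi$, which dominates
$\varepsilon\mu$. For every $t$ the measure $\pi P^t$ is also a fixed point,
hence equals $\pi$. Finally, \eqref{mixing} follows by iteration, since
Markov kernels do not increase distances.
\end{proof}

\begin{theo}[martingale FCLT]\label{FCLT}
Let $D_1,D_2,\dots$ be a stationary ergodic sequence of square integrable
martingale differences in $\R^d$, and let $\Sigma:=\E D_1D_1^\top$. Put
$M(n):=D_1+\dots+D_n$ for $n=0,1,\dots$, and interpolate linearly between
the integers. Then, as $t\to\infty$, the processes $s\mapsto M(st)/\sqrt t$
converge in distribution in $\mathcal C([0,1],\R^d)$ to
$\Sigma^{1/2}(W_1,\dots,W_d)^\top$.
\end{theo}

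\begin{proof}
This is the vector form of the Billingsley--Ibragimov theorem. It is a
special case of \cite[Theorem 7.1.4]{EK}, also stated in
\cite[Theorem 2.1(i)]{W}, which requires that the quadratic covariations
converge and that the expected largest jump tend to zero. The first
condition, $t^{-1}\sum_{n\le st}D_nD_n^\top\to s\Sigma$, is the ergodic
theorem. The second holds because, for every $\delta>0$,
$$n^{-1}\,\E\max_{k\le n}|D_k|^2
\le\delta+\E|D_1|^2\I_{\{|D_1|^2>\delta n\}}\longrightarrow\delta .$$
It also shows that the interpolation does not affect the limit.
\end{proof}

\section{Properties of the Markov process $V(t)$}

\subsection{The energy balance}
Put $\kappa:=1-p^2-q^2=(1-\alpha^2)/2$ and $K:=4/\kappa$.

\begin{lem}\label{energy}
For all $v\in\R^d$ and $t>0$,
\begin{equation}\label{balance}
\E_v|V(t)|^2=|v|^2+\int_0^t\E_v\bigl[2(a,V(s))-\kappa|V(s)|^3\bigr]\,ds ,
\end{equation}
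and, uniformly in $v$,
\begin{equation}\label{down}
\bigl(\E_v|V(t)|^2\bigr)^{1/2}\le K\max(1,1/t).
\end{equation}
\end{lem}

\begin{proof}
Let $h\to0$; the following error terms are uniform for $v$ in bounded sets.
By \eqref{tau}, the event $\{\tau_0\le h\}$ has probability $|v|h+O(h^2)$,
and it is independent of $\sigma_1$. Two collisions by time $h$ require
$\eta_0+\eta_1\le h(|v|+h)$, which has probability $O(h^2)$. With no
collision $V(h)=v+ah$, and with exactly one $V(h)=pv-q|v|\sigma_1+O(h)$. As
$\E\sigma_1=0$, the mean square of $pv-q|v|\sigma_1$ is $(1-\kappa)|v|^2$.
Hence
$$\E_v|V(h)|^2=|v|^2+h\bigl(2(a,v)-\kappa|v|^3\bigr)+O(h^2).$$
By the Markov property and \eqref{growth}, the function
$m(t):=\E_v|V(t)|^2$ is therefore locally Lipschitz, with right derivative
$m'(t)=\E_v[2(a,V(t))-\kappa|V(t)|^3]$. This proves \eqref{balance}.

Jensen's inequality gives $m'\le2m^{1/2}-\kappa m^{3/2}$, and so
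$$m'\le-\tfrac{\kappa}{2}\,m^{3/2}\qquad\text{whenever }m\ge K .$$
Thus $m$ decreases while it is above $K$. If $m(t)>K$, it follows that $m>K$
on all of $[0,t]$. Then $(m^{-1/2})'\ge1/K$ on this interval, whence
$m(t)^{1/2}\le K/t$. If $m(t)\le K$, then $m(t)^{1/2}\le K$, as $K>1$.
\end{proof}

\subsection{The Doeblin condition}
Let $\mu$ be the uniform distribution on the unit ball $B\subset\R^d$.

\begin{lem}\label{minor}
There are $T_0>0$ and $\varepsilon\in(0,1)$ such that
$P^{T_0}(v,\cdot)\ge\varepsilon\mu$ for all $v\in\R^d$.
\end{lem}

\begin{proof}
Put $R:=2K$, $T:=R+3/\alpha$, and $T_0:=T+1$. By \eqref{down} and
Chebyshev's inequality, $\P_v\{|V(1)|\le R\}\ge3/4$ for every $v$. So it is
enough to bound $P^T(v,\cdot)$ below by a fixed positive multiple of $\mu$
for $|v|\le R$.

Fix such a $v$ and write $u_s:=v+as$. If there is exactly one collision in
$[0,T]$, and $(t_1,\sigma_1)=(s,\sigma)$, then $V(T)$ equals
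$$G(s,\sigma):=pu_s+a(T-s)-q|u_s|\sigma .$$
The map $G$ on the cylinder $[0,T]\times S^{d-1}$ has three properties.

(i) \emph{It is Lipschitz, with a constant independent of $v$.} Indeed,
$$|G(s,\sigma)-G(s',\sigma')|\le2|s-s'|+(R+T)|\sigma-\sigma'| .$$

(ii) \emph{Its image contains $B$.} For fixed $s$, the points $G(s,\sigma)$
fill the sphere with center $pu_s+a(T-s)$ and radius $q|u_s|$. Any $w\in B$
is outside this sphere for $s=0$, because
$$|pv+aT-w|\ge T-pR-1>qR\ge q|v| .$$
It is inside the sphere for $s=T$, because $(q-p)|u_T|\ge\alpha(T-R)=3$ and
hence
$$|pu_T-w|\le p|u_T|+1<q|u_T| .$$
By continuity, $w$ lies on the sphere for some $s\in(0,T)$.

(iii) \emph{If $G(s,\sigma)\in B$, then $|u_s|\ge1$.} Indeed,
$$2|u_s|\ge q\bigl|u_s+|u_s|\sigma\bigr|=|v+aT-G(s,\sigma)|\ge T-R-1\ge2 .$$

Apply \eqref{tau} to the flights before and after the collision. On the
event of exactly one collision in $[0,T]$, the pair $(t_1,\sigma_1)$ has
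density $|u_s|e^{-\ell}$ with respect to $ds\,U(d\sigma)$, where $\ell$ is
the length of the whole path up to time $T$. By \eqref{growth},
$\ell\le T(R+T)$. So (iii) gives, for every Borel set $A\subset B$,
$$P^T(v,A)\ge e^{-T(R+T)}\int_{G^{-1}(A)}ds\,U(d\sigma).$$
Up to a constant factor, the integral is the $d$-dimensional Hausdorff
measure of $G^{-1}(A)$. An $L$-Lipschitz map multiplies this measure by at
most $L^d$, and $G$ maps $G^{-1}(A)$ onto $A$ by (ii). In view of (i), the
integral is at least $\mu(A)/C$.
\end{proof}

\subsection{The invariant measure}
By Lemma~\ref{minor} and Theorem~\ref{Doeblin}, the process $V$ has a unique
invariant law $\pi$, which satisfies $\pi\ge\varepsilon\mu$ and
\eqref{mixing}. By uniqueness, $\pi$ is preserved by every orthogonal matrix
fixing $a$.

Under $\P_\pi$ the process is stationary, and the unit time shift $\theta$
is ergodic. Indeed, let $A,A'$ be events in the path space, with $A$
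determined by the path on $[0,k]$. By the Markov property, as $n\to\infty$,
$$\bigl|\P_\pi(A\cap\theta^{-n}A')-\P_\pi(A)\P_\pi(A')\bigr|
\le\sup_v\|P^{n-k}(v,\cdot)-\pi\|\longrightarrow0 ,$$
so $\theta$ is even mixing.

\begin{pred}\label{inv}
The measure $\pi$ has a finite second moment, and its mean is $c_1a$, where
$$c_1=\frac\kappa2\int|v|^3\,d\pi(v)\in(0,\infty).$$
Moreover, for all $v\in\R^d$,
\begin{equation}\label{log}
\int_0^\infty|\E_vV(t)-c_1a|\,dt\le C\log(2+|v|).
\end{equation}
\end{pred}

\begin{proof}
By \eqref{down}, $\int|v|^2d\pi=\E_\pi|V(1)|^2\le K^2$. By symmetry, the
mean of $\pi$ is $c_1a$ for some real $c_1$. Take $t=1$ in \eqref{balance}
and integrate with respect to $\pi$. The second moments cancel, and we are
left with $\kappa\int|v|^3d\pi=2c_1$. This is positive since
$\pi\ge\varepsilon\mu$.

By \eqref{down}, the function $f(v):=\E_vV(1)$ satisfies $|f|\le K$, and
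$\int f\,d\pi=c_1a$. Hence for $t\ge1$
$$|\E_vV(t)-c_1a|=\Bigl|\int f\,d\bigl(P^{t-1}(v,\cdot)-\pi\bigr)\Bigr|
\le K\|P^{t-1}(v,\cdot)-\pi\| ,$$
and by \eqref{mixing} the interval $[1,\infty)$ contributes at most $C$ to
\eqref{log}. For $t\le1$, \eqref{growth} and \eqref{down} give
$|\E_vV(t)|\le\min(1+|v|,K/t)$. The integral of this bound over $[0,1]$ is
at most $1+K\log(1+|v|)$.
\end{proof}

\section{Finishing the proof of Theorem \ref{Main}}

\subsection{The martingale}
Define
\begin{align*}
g(v)&:=\int_0^\infty\bigl(\E_vV(t)-c_1a\bigr)\,dt,\\
M(n)&:=X(n)-c_1an+g(V(n))-g(V(0)),\qquad n=0,1,\dots,
\end{align*}
and $D_n:=M(n)-M(n-1)=D_1\circ\theta^{n-1}$. By \eqref{log},
$|g(v)|\le C\log(2+|v|)$. The Markov property and Fubini's theorem give
$$\E_v\,g(V(1))=\int_1^\infty\bigl(\E_vV(t)-c_1a\bigr)\,dt
=g(v)-\E_v\bigl(X(1)-c_1a\bigr).$$
Thus $\E_vD_1=0$ for every $v$, and the $D_n$ are martingale differences.
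By \eqref{growth}, $|D_n|\le C(1+|V(n-1)|)$. So under $\P_\pi$ the sequence
$D_n$ is square integrable, stationary, and ergodic, as required in
Theorem~\ref{FCLT}.

\subsection{The constants $c_2$ and $c_3$}
Let $\Sigma:=\E_\pi D_1D_1^\top$. If $O$ is orthogonal and $Oa=a$, then
$g(Ov)=Og(v)$. Replacing $V$ by $OV$ therefore turns $D_1$ into $OD_1$, and
it preserves $\P_\pi$. Hence $O\Sigma O^\top=\Sigma$. Taking for $O$ the
sign changes and permutations of the first $d-1$ coordinates, we get
$$\Sigma=\operatorname{diag}(c_2^2,\dots,c_2^2,c_3^2)$$
for some $c_2,c_3\ge0$.

To see that $\Sigma$ is nondegenerate, suppose that $(\Sigma u,u)=0$. Then
for $\pi$-almost every $v$ we have $(u,M(n))=0$ for all $n$, $\P_v$-a.s.
With positive probability there is no collision in $[0,n]$, and in that case
$$M(n)=\tfrac12n^2a+n(v-c_1a)+g(v+na)-g(v).$$
So this vector is orthogonal to $u$ for every $n$. Since
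$g(v+na)=O(\log n)$, we obtain first $(u,a)=0$ and then $(u,v)=0$. As
$\pi\ge\varepsilon\mu$, the last equality holds for almost every $v\in B$,
which forces $u=0$.

\subsection{Proof of the convergence}
We first start the process from $\pi$. Interpolate $M$ linearly between the
integers. By \eqref{growth} and the bounds on $g$ and $D_n$,
$$\sup_{0\le r\le t}|X(r)-c_1ar-M(r)|
\le C\Bigl(1+\max_{0\le n\le t}|V(n)|\Bigr).$$
Since $\pi$ has a finite second moment, for every $\delta>0$
$$\P_\pi\Bigl\{\max_{0\le n\le t}|V(n)|>\delta\sqrt t\Bigr\}
\le(t+1)\,\pi\bigl\{v:|v|>\delta\sqrt t\bigr\}\longrightarrow0,
\qquad t\to\infty .$$
Theorem~\ref{FCLT} now shows that $Y_t$ converges in distribution to $Y$
under $\P_\pi$.

It remains to pass to a fixed initial velocity $v_0$. For $k>0$ put
$$Y_{t,k}(s):=\frac1{\sqrt t}\int_{\min(k,st)}^{st}\bigl(V(r)-c_1a\bigr)\,dr .$$
By \eqref{growth}, the uniform distance between $Y_t$ and $Y_{t,k}$ is at
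most $k(|V(0)|+k+c_1)/\sqrt t$, which tends to zero as $t\to\infty$. On the
other hand, $Y_{t,k}$ depends only on the path of $V$ from time $k$ on. By
the Markov property, its laws under $\P_{v_0}$ and $\P_\pi$ are at distance
at most $\|P^k(v_0,\cdot)-\pi\|$. Hence, for every Lipschitz functional
$\Psi:\mathcal C([0,1],\R^d)\to[-1,1]$,
$$\limsup_{t\to\infty}\bigl|\E_{v_0}\Psi(Y_t)-\E_\pi\Psi(Y_t)\bigr|
\le\|P^k(v_0,\cdot)-\pi\| .$$
Letting $k\to\infty$ and using \eqref{mixing}, we conclude that
$\E_{v_0}\Psi(Y_t)\to\E\Psi(Y)$. Theorem~\ref{Main} is proved. \qed

\end{document}
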